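\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A short proof of the density bounds for transverse-free plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli and Freidin gave upper and lower bounds for the density of smooth plane curves over $\bF_q$ having every $\bF_q$-line as a tangent. We give a short proof of their theorem whose only non-elementary input is Poonen's Bertini theorem. After conditioning on smoothness, the upper bound becomes a union bound. The lower bound comes from a direct count of matchings of all sizes, and no theorem on permanents is needed.
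\end{abstract}

\maketitle

\section{Introduction}

A line is \textbf{transverse} to a plane curve $C$ of degree $d$ if the two meet in exactly $d$ distinct geometric points. Over an infinite field, Bertini's theorem supplies every smooth plane curve with a transverse line defined over that field. Over $\bF_q$ there are only $q^2+q+1$ lines to try, and a smooth curve can be tangent to all of them \cite{Asg19}. A curve over $\bF_q$ without a transverse $\bF_q$-line is called \textbf{transverse-free}.

Favre asked how common such curves are. Frequency is measured by the \textbf{natural density} $\mu$, the limiting proportion among homogeneous polynomials of degree $d$ as $d\to\infty$. We give a new proof of the following theorem of Asgarli and Freidin \cite[Theorem 1.1]{AF21}.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $\cF$ consist of the homogeneous $f\in\bF_q[x,y,z]$ for which $\{f=0\}$ is a smooth transverse-free curve. Then $\mu(\cF)$ exists, and
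\[
e^{-(q^2+q+1)}\left(\frac1q+\frac1{q^2}-\frac1{q^3}\right)^{q^2+q+1}
\leq \mu(\cF)\leq
7.5\left(\frac1q+\frac1{q^2}-\frac1{q^3}\right)^{q^2+q+1}.
\]
\end{theorem}

In \cite{AF21}, the upper bound is obtained by sorting curves according to their full sets of tangency points, with the help of several independence lemmas. The lower bound uses Schrijver's theorem \cite{Sch98} to count perfect matchings between points and lines. Lopez, Villarreal, Watson and Whyte \cite{LVWW25} later developed a general calculus of local conditions, which yields the existence and rationality of such densities. They also improved the upper bound through a sub-independence theorem for conditional densities.

We reduce all three assertions to one random experiment. The upper bound then takes a few lines, and comes with a constant below $1$ in place of $7.5$. For the lower bound we keep the idea from \cite{AF21} of matching points with lines, but we allow unmatched lines to be tangent at points of higher degree. Schrijver's theorem can then be replaced by a short induction and one integration. The additional curves also make up for an overcount in the arXiv version of \cite{AF21}; see Remark~\ref{rmk:overcount}.

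Two further ideas are borrowed. Reading Poonen's theorem as a statement about independent random variables, conditionally on smoothness, follows Bucur, David, Feigon and Lal\'in \cite{BDFL10}. Our count of matchings is a stripped-down form of Csikv\'ari's argument for vertex-transitive bipartite graphs \cite{Csi16}, which rests on an inequality of Heilmann and Lieb \cite{HL72}. We prove everything that we need about matchings.

\section{Overview of the paper}\label{sect:overview}

We first fix notation and describe the random experiment. Let $R_d$ be the space of homogeneous polynomials of degree $d$ in $\bF_q[x,y,z]$, including $0$. For a set $\mathcal{A}$ of polynomials, put $\mu_d(\mathcal{A})=\#(\mathcal{A}\cap R_d)/\#R_d$, so that $\mu(\mathcal{A})=\lim_{d\to\infty}\mu_d(\mathcal{A})$ when this limit exists. We abbreviate
\[
N=q^2+q+1,\qquad \tau=q^{-1}+q^{-2}-q^{-3},\qquad \sigma=(1-q^{-1})(1-q^{-2})(1-q^{-3}),
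\]
and note that $21/64\leq\sigma<1$.

From now on, a \textbf{line} is an $\bF_q$-line and a \textbf{point} is a closed point of $\bP^2$ over $\bF_q$. Points of degree $1$ are called $\bF_q$-points. Two distinct lines meet in an $\bF_q$-point, so a point of degree at least $2$ lies on at most one line. Writing $|P|=q^{\deg P}$, the Euler product for the zeta function of projective space reads
\begin{equation}\label{eq:zeta}
\prod_{P\in\bP^n}\left(1-|P|^{-s}\right)=\prod_{i=0}^{n}\left(1-q^{i-s}\right)\qquad (s>n).
\end{equation}

Here is the experiment. Independently of one another, the points $P$ each \textbf{select} at most one line. Each line through $P$ is selected by $P$ with probability
\[
p_P=\frac{|P|-1}{|P|^3-1},
\]
and with the remaining probability $P$ selects nothing. In particular, an $\bF_q$-point selects each of its $q+1$ lines with probability $1/N$, and nothing with probability $q^2/N$. For any line $L$, formula \eqref{eq:zeta} with $n=1$ gives
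\begin{equation}\label{eq:one-line}
\Pr(\text{no point selects }L)=\prod_{P\in L}(1-p_P)=\prod_{P\in L}\frac{1-|P|^{-2}}{1-|P|^{-3}}=\frac{1-q^{-1}}{1-q^{-3}}=\frac{q^2}{N}.
\end{equation}
The quantity to be estimated is
\[
\theta=\Pr(\text{every line is selected by some point}).
\]
One should read ``$P$ selects $L$'' as ``a random smooth curve is tangent to $L$ at $P$'', and $\sigma$ as the probability of smoothness.

We bound $\theta$ from below in Section~\ref{sect:lower} and from above in Section~\ref{sect:upper}. Curves return in Section~\ref{sect:exists}, where we show that $\mu(\cF)$ exists and equals $\sigma\theta$.

\section{Proof of the lower bound}\label{sect:lower}

This section establishes the following estimate.

\begin{theorem}\label{thm:lower}
We have $\sigma\theta\geq(\tau/e)^N$.
\end{theorem}

There are two steps. We first bound a weighted count of the matchings between $\bF_q$-points and lines. We then attach to each matching an event on which every line is selected.

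\subsection{Matchings in the projective plane.}
A \textbf{matching} in a finite graph $H$ is a set of pairwise disjoint edges, possibly empty. Let
\[
Z_H(t)=\sum_{M}t^{\#M},
\]
where $M$ runs over the matchings in $H$. The \textbf{Levi graph} $G$ has the $N$ $\bF_q$-points on one side and the $N$ lines on the other, with edges given by incidence. It is $(q+1)$-regular. It is also vertex-transitive: $\mathrm{PGL}_3(\bF_q)$ is transitive on each side, and the duality $[a:b:c]\leftrightarrow\{ax+by+cz=0\}$ exchanges the sides.

\begin{proposition}\label{prop:matchings}
The Levi graph satisfies $Z_G(3)\geq\big(3(q+\tfrac72)/e\big)^N$.
\end{proposition}

For $t>0$ and a vertex $u$ of $H$, put $\rho_H(u)=Z_H(t)/Z_{H-u}(t)\geq1$. A matching either misses $u$ or joins it to one neighbor $w$, so $Z_H=Z_{H-u}+t\sum_{w\sim u}Z_{H-u-w}$. This gives the standard recursion
\begin{equation}\label{eq:recursion}
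\rho_H(u)=1+\sum_{w\sim u}\frac{t}{\rho_{H-u}(w)}.
\end{equation}
The next lemma is the inequality of Heilmann and Lieb mentioned in the introduction.

\begin{lemma}\label{lemma:monotone}
Let $u\neq v$ be vertices of a finite bipartite graph $H$. Then $\rho_{H-v}(u)\geq\rho_H(u)$ if $u$ and $v$ are on the same side, and $\rho_{H-v}(u)\leq\rho_H(u)$ if they are on opposite sides.
\end{lemma}

\begin{proof}
We induct on the number of vertices, comparing \eqref{eq:recursion} term by term with
\[
\rho_{H-v}(u)=1+\sum_{w\sim u,\ w\neq v}\frac{t}{\rho_{H-u-v}(w)}.
\]
If $v$ is on the side of $u$, then every neighbor $w$ of $u$ is opposite to $v$. No term is lost, and $\rho_{H-u-v}(w)\leq\rho_{H-u}(w)$ by the lemma for $H-u$, so the sum does not decrease. If $v$ is opposite to $u$, then every neighbor $w\neq v$ is on the side of $v$. Now $\rho_{H-u-v}(w)\geq\rho_{H-u}(w)$ and one term may be lost, so the sum does not increase. When $H$ has two vertices there is no neighbor $w\neq v$, and the induction hypothesis is not used.
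\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matchings}]
Parametrize $t>0$ by $(q+1)t=s(s-1)$ with $s>1$. By vertex-transitivity, $\rho=\rho_G(u)$ does not depend on $u$. For adjacent $u$ and $w$, Lemma~\ref{lemma:monotone} gives $\rho_{G-u}(w)\leq\rho$, so \eqref{eq:recursion} yields $\rho\geq1+(q+1)t/\rho$. Thus $\rho(\rho-1)\geq s(s-1)$, that is, $\rho\geq s$.

A matching $M$ covers exactly $\#M$ of the $\bF_q$-points. Hence
\[
tZ_G'(t)=\sum_{P\in\bP^2(\bF_q)}\big(Z_G(t)-Z_{G-P}(t)\big)=N\left(1-\frac1\rho\right)Z_G(t)\geq N\,\frac{s-1}{s}\,Z_G(t).
\]
Since $\frac{d}{ds}\log t=\frac{2s-1}{s(s-1)}$, this says that $\frac{d}{ds}\log Z_G(t)\geq N\left(\frac2s-\frac1{s^2}\right)$. Integrating from $s=1$, where $t=0$ and $Z_G=1$, we obtain
\[
Z_G(t)\geq\left(s^2e^{1/s}/e\right)^N.
\]
Now take $t=3$. Then $s^2-s=3(q+1)\geq9$, so $s>7/2$, and
\[
s^2e^{1/s}\geq s^2+s+\tfrac12=3(q+1)+2s+\tfrac12>3\left(q+\tfrac72\right).\qedhere
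\]
\end{proof}

\subsection{Selecting the unmatched lines.}
Let $\beta$ be the probability that a given line $L$ is selected by some point of degree at least $2$.

\begin{lemma}\label{lemma:beta}
The number $\beta$ does not depend on $L$, and $q^2\beta\geq1/3$.
\end{lemma}

\begin{proof}
The number $X$ of $\bF_q$-points selecting $L$ is binomial with parameters $q+1$ and $1/N$. By independence and \eqref{eq:one-line},
\[
(1-\beta)\Pr(X=0)=\frac{q^2}{N}=\mathbb{E}(1-X)\leq\Pr(X=0)-\Pr(X=2).
\]
The first equality determines $\beta$, and the inequality gives
\[
\beta\geq\frac{\Pr(X=2)}{\Pr(X=0)}=\binom{q+1}{2}\frac{1}{(N-1)^2}=\frac{1}{2q(q+1)}\geq\frac1{3q^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a matching $M$ in $G$ with $k$ edges, let $E_M$ be the event that
\begin{enumerate}
\item each of the $k$ matched $\bF_q$-points selects its partner in $M$;
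\item each of the other $N-k$ $\bF_q$-points selects nothing;
\item each of the $N-k$ unmatched lines is selected by a point of degree at least $2$.
\end{enumerate}
On $E_M$ every line is selected. The events $E_M$ are disjoint, since the selections of the $\bF_q$-points determine $M$. The individual requirements above involve pairwise disjoint sets of points, so they are independent. By Lemma~\ref{lemma:beta},
\[
\Pr(E_M)=N^{-k}\left(\frac{q^2}{N}\right)^{N-k}\beta^{N-k}\geq\frac{3^k}{(3N)^N}.
\]
Summing over $M$ and applying Proposition~\ref{prop:matchings}, we get
\[
\theta\geq\frac{Z_G(3)}{(3N)^N}\geq\left(\frac{q+7/2}{eN}\right)^N.
\]
Finally, $N\tau=q+2+q^{-1}-q^{-3}<q+5/2$ and $N/(q+7/2)\geq14/11$ for all $q\geq2$. Therefore
\[
\frac{(\tau/e)^N}{\theta}\leq\left(1-\frac{1}{q+7/2}\right)^N\leq e^{-14/11}<0.3<\sigma.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}\label{sect:upper}

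The estimate in the other direction uses only \eqref{eq:one-line}.

\begin{theorem}\label{thm:upper}
We have $\theta\leq\tau^N$.
\end{theorem}

\begin{proof}
If every line is selected, pick for each line $L$ a point $P_L\in L$ that selects it. These points are distinct, because no point selects two lines. A union bound over the countably many families $(P_L)$ of distinct points gives
\[
\theta\leq\sum_{(P_L)}\prod_L p_{P_L}\leq\prod_L\sum_{P\in L}p_P\leq\prod_L\sum_{P\in L}\log\frac{1}{1-p_P}=\left(\log\frac{N}{q^2}\right)^N.
\]
Since $\tau\geq q^{-1}$, we have $e^\tau\geq1+\tau+\tau^2/2\geq1+\tau+q^{-3}=N/q^2$. Hence $\log(N/q^2)\leq\tau$.
\end{proof}

\section{Existence of the natural density}\label{sect:exists}

It remains to connect the experiment with curves.

\begin{proposition}\label{prop:exists}
The density $\mu(\cF)$ exists and equals $\sigma\theta$.
\end{proposition}

For a point $P$, the ring $J_P=\mathcal{O}_{\bP^2,P}/\fm_P^2$ has $|P|^3$ elements. The \textbf{jet} of $f\in R_d$ at $P$ is the class $f_P\in J_P$ of $f/w^d$, where $w$ is the first of $x,y,z$ that does not vanish at $P$. The curve $\{f=0\}$ is singular at $P$ exactly when $f_P=0$. We use Poonen's Bertini theorem with Taylor conditions \cite[Theorem 1.2]{Poo04} in the following special case.

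\begin{theorem}[Poonen]\label{thm:poonen}
Let $S$ be a finite set of points and let $T\subseteq\prod_{P\in S}J_P$. The set of homogeneous $f$ such that $\{f=0\}\setminus S$ is smooth of dimension $1$ and $(f_P)_{P\in S}\in T$ has density
\[
\frac{\#T}{\prod_{P\in S}|P|^3}\prod_{P\notin S}\left(1-|P|^{-3}\right)=\sigma\cdot\frac{\#T}{\prod_{P\in S}(|P|^3-1)}.
\]
\end{theorem}

The two expressions agree by \eqref{eq:zeta} with $n=2$ and $s=3$.

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Say that $f$ is tangent to a line $L$ at $P\in L$ if the binary form $f|_L$ vanishes to order at least $2$ at $P$. As $\bF_q$ is perfect, $L$ fails to be transverse to $\{f=0\}$ exactly when this happens at some point. Tangency at $P$ means that $f_P\in K_{P,L}$, where $K_{P,L}\subset\fm_P/\fm_P^2$ is the span, over the residue field of $P$, of a local equation of $L$. Each $K_{P,L}$ contains $|P|-1$ of the $|P|^3-1$ nonzero jets, and $K_{P,L}\cap K_{P,L'}=0$ for distinct lines $L,L'$ through $P$. We can therefore run the experiment of Section~\ref{sect:overview} by drawing independent, uniformly random nonzero jets, and letting $P$ select $L$ when its jet lies in $K_{P,L}$.

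For $r\geq1$, let $\theta_r$ be the probability that every line is selected by a point of degree at most $r$. There are finitely many lines, so $\theta_r\to\theta$ as $r\to\infty$. Let $\cF_r$ consist of those $f\in\cF$ that are tangent to every line at some point of degree at most $r$. In Theorem~\ref{thm:poonen}, take $S$ to be the set of points of degree at most $r$, and $T$ the set of tuples of nonzero jets for which every line is selected. This gives $\mu(\cF_r)=\sigma\theta_r$.

If $f\in\cF\setminus\cF_r$, then for some line $L$ the form $f|_L$ is a nonzero multiple of $g^2$, where $g$ is an irreducible binary form of degree $k>r$. Up to scaling, there are at most $q^k$ such $g$ of degree $k$. When $f$ is uniform in $R_d$, its restriction $f|_L$ is a uniform binary form of degree $d$. It is a nonzero multiple of a given $g^2$ with probability at most $q^{-2k}$, and never if $2k>d$. Thus, for every $d$,
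\[
\mu_d(\cF\setminus\cF_r)\leq N\sum_{k>r}q^{-k}\leq Nq^{-r}.
\]
It follows that
\[
\sigma\theta_r\leq\liminf_{d\to\infty}\mu_d(\cF)\leq\limsup_{d\to\infty}\mu_d(\cF)\leq\sigma\theta_r+Nq^{-r},
\]
and we let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exists}, the density exists and equals $\sigma\theta$. Theorems~\ref{thm:lower} and~\ref{thm:upper} then give
\[
e^{-N}\tau^N\leq\mu(\cF)\leq\sigma\tau^N<7.5\,\tau^N.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:overcount}
Fix a perfect matching in $G$. By Theorem~\ref{thm:poonen} with $S=\bP^2(\bF_q)$ and $\#T=(q-1)^N$, the smooth curves tangent to every line at its matched point have density $\sigma N^{-N}$. Lemma 3.5 in the arXiv version of \cite{AF21} states the larger value $\sigma q^{-2N}$, and the difference matters. For $q=2$ there are $24$ perfect matchings, which together contribute $24\sigma/7^7<10^{-5}$, whereas $(\tau/e)^7>3\cdot10^{-5}$. So perfect matchings alone do not give the lower bound in Theorem~\ref{thm:main}. Section~\ref{sect:lower} shows that the bound nevertheless holds as stated.
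\end{remark}

\begin{thebibliography}{LVWW25}

\bibitem[Asg19]{Asg19}
S.~Asgarli, \emph{Sharp Bertini theorem for plane curves over finite fields}, Canad. Math. Bull. \textbf{62} (2019), 223--230.

\bibitem[AF21]{AF21}
S.~Asgarli and B.~Freidin, \emph{On the proportion of transverse-free plane curves}, Finite Fields Appl. \textbf{72} (2021), 101833. Numbering refers to arXiv:2009.13421.

\bibitem[BDFL10]{BDFL10}
A.~Bucur, C.~David, B.~Feigon and M.~Lal\'in, \emph{Fluctuations in the number of points on smooth plane curves over finite fields}, J. Number Theory \textbf{130} (2010), 2528--2541. arXiv:0912.4761.

\bibitem[Csi16]{Csi16}
P.~Csikv\'ari, \emph{Matchings in vertex-transitive bipartite graphs}, Israel J. Math. \textbf{215} (2016), 99--134. arXiv:1407.5409.

\bibitem[HL72]{HL72}
O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

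\bibitem[LVWW25]{LVWW25}
A.~Lopez, B.~Villarreal, R.~Watson and J.~Whyte, \emph{Almost all transverse-free plane curves are trivially transverse-free}, arXiv:2502.00549 (2025).

\bibitem[Poo04]{Poo04}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[Sch98]{Sch98}
A.~Schrijver, \emph{Counting $1$-factors in regular bipartite graphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 122--135.

\end{thebibliography}

\end{document}
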